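\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\AG}{AG}
\newcommand{\AGpp}{\AG^{\circ}}

\title{A Short Proof of the Structure Theorem for Binary Matroids\\ with no Induced Claw or Fano Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Kardo\v{s}, Kelly, Nelson and Postle determined the simple binary matroids that have no claw and no Fano plane as an induced restriction. We give a short, self-contained proof of their theorem, with no induction on the dimension. Either some plane has exactly five elements, and its missing points lead to a hyperplane whose complement lies in the ground set, or the ground set is the support of a quadratic form. We also simplify the proofs of their results on critical number, and improve their bound $\dim(N)+4$, for matroids that also omit an even plane matroid $N$, to the sharp bound $\dim(N)+1$.
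\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the structure theorem of Bonamy, Kardo\v{s}, Kelly, Nelson and Postle \cite{bkknp} and of its consequences. We use their definitions, written in terms of vector spaces. A \emph{matroid} is a pair $M=(E,V)$, where $V$ is a finite-dimensional vector space over $\bF_2$ and $E\subseteq V-\{0\}$; the projective geometry of \cite{bkknp} is $V-\{0\}$. The members of $E$ are the \emph{elements} of $M$. We set $\dim(M)=\dim(V)$, and call $M$ \emph{full-rank} if $E$ spans $V$. Isomorphisms are linear bijections that match up the elements. For a subspace $U$ of $V$, the matroid $M|U=(E\cap U,U)$ is an \emph{induced restriction} of $M$, and $M$ is \emph{$N$-free} if none of its induced restrictions is isomorphic to $N$. The \emph{critical number} $\chi(M)$ is the least codimension of a subspace disjoint from $E$.

The \emph{claw} $I_3$ and the \emph{Fano plane} $F_7$ are the three-dimensional matroids whose elements are, respectively, a basis and all seven nonzero vectors. A matroid belongs to the class $\cE_3$ of \emph{even plane matroids} if each subspace of dimension at least $3$ contains an even number of its elements. The \emph{doubling} of $(E,V)$ is $(\bF_2\times E,\bF_2\times V)$. Finally, $\AGpp(t-1,2)$ is the matroid $((V-H)\cup\{x\},V)$, where $\dim(V)=t$ and $x$ is a nonzero vector in a hyperplane $H$ of $V$. The structure theorem is the following.

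\begin{theorem}[{\cite[Theorem 1.4]{bkknp}}]\label{structure}
A full-rank matroid $M$ is $I_3$-free and $F_7$-free if and only if
\begin{itemize}
\item $M\in\cE_3$, or
\item $M$ is obtained from $\AGpp(t-1,2)$, for some $t\ge3$, by zero or more doublings.
\end{itemize}
\end{theorem}

Its main application in \cite[Theorem 1.2]{bkknp} is the next result, which is proved there with $\dim(N)+4$ in place of $\dim(N)+1$.

\begin{theorem}\label{bound}
Let $N\in\cE_3$. Every matroid $M$ that is $I_3$-free, $F_7$-free and $N$-free satisfies $\chi(M)\le\dim(N)+1$. For each $d\ge1$, equality holds for some $M$ and some $N$ of dimension $d$.
\end{theorem}

The examples attaining equality lie in $\cE_3$, so they also show that $\chi$ is unbounded on this class, which is \cite[Theorem 1.3]{bkknp}. We recover one further consequence. Let $K_5$ be the matroid whose elements are the vectors of weight $1$ or $2$ in $\bF_2^4$.

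\begin{theorem}[{\cite[Theorem 1.1]{bkknp}}]\label{kfive}
Every matroid that is $I_3$-free, $F_7$-free and $K_5$-free has critical number at most $2$.
\end{theorem}

\subsection*{Claw-free matroids}

These results arose from the search for a matroidal form of the Gy\'arf\'as--Sumner conjecture, with claws in place of trees and Fano planes in place of cliques. The unboundedness of $\chi$ on $\cE_3$ shows that the direct analogue is false. Nelson and Nomoto \cite{nn} later described all claw-free matroids, by a considerably longer argument that quotes the results of \cite{bkknp} on $\cE_3$. We know of no other proof of Theorem~\ref{structure}.

The proof in \cite{bkknp} is an induction on dimension. It fixes a point $w$ outside $E$, sorts the other points by the number of elements on the line joining them to $w$, and analyses this partition in a lemma with five subclaims \cite[Lemma 5.4]{bkknp}. The induction is then closed using a recursive description of $\cE_3$. Planes with five elements enter at the last step, to distinguish the two outcomes.

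We split on the existence of such a plane at the outset, and each case becomes a short direct argument. If there is none, we use the partition of \cite{bkknp}, but at a point \emph{inside} $E$, where one of its classes is visibly a subspace (Lemma~\ref{nofive}). If there is one, its two missing points span a subspace $W$, and a single observation about pairs of cosets of $W$ determines $E$ (Lemma~\ref{five}). Classifying cosets as full, empty or mixed is also a basic device in \cite{nn}. Theorem~\ref{structure} needs only these two lemmas, Section~\ref{prelim} and Lemma~\ref{quadratic}.

\subsection*{Even matroids}

The other simplification is to regard even plane matroids as supports of quadratic forms. This identification is not new: it is the degree-two case of a theorem of Shaw \cite{shaw}, and an instance of the duality of Reed--Muller codes \cite[Chapter 13]{ms}. Splitting off hyperbolic planes, as in Lemma~\ref{split}, goes back to Dickson (see \cite[Chapter 15]{ms}), and the embedding in Theorem~\ref{universal} is the standard embedding of a quadratic space in a hyperbolic one. Here these tools replace the theory of twist doublings and the three-case embedding argument of \cite[Sections 3 and 4]{bkknp}. We prove everything that we use.

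\section{Preliminaries}\label{prelim}

Let $M=(E,V)$ be a matroid. A \emph{plane} is a three-dimensional subspace of $V$, and a \emph{triangle} is the set of nonzero vectors in a two-dimensional subspace. For $X,Y\subseteq V$ we write $X+Y=\{x+y\colon x\in X,\ y\in Y\}$, while $X-Y$ denotes set difference. A subspace counts as a coset of itself. A nonempty set $A$ satisfying $A+A+A\subseteq A$ is a coset of the subspace $A+A$.

We use the excluded restrictions through the following rules, which hold when $M$ is $I_3$-free and $F_7$-free respectively.
\begin{enumerate}
\item[(C)] If $x,y,z\in E$ and $x+y,\ x+z,\ y+z\notin E$, then $x+y+z\in E$.
\item[(F)] There are no $a,x,y$ for which $a,\ x,\ x+a,\ y,\ y+a,\ x+y,\ x+y+a$ all lie in $E$.
\end{enumerate}
No independence hypothesis is needed. Rule (C) is trivial if two of the vectors are equal and vacuous if they form a triangle, and in (F) independence follows from $0\notin E$. The next lemma is essentially \cite[Corollary 5.2]{bkknp}.

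\begin{lemma}\label{affine}
If $M$ is $I_3$-free and $E$ is nonempty and contains no triangle, then $E$ is a coset of a subspace and $\chi(M)=1$.
\end{lemma}
\begin{proof}
No sum of two elements is an element, so (C) gives $E+E+E\subseteq E$. Thus $E=a+U$ for a subspace $U$, and $a\notin U$. A hyperplane containing $U$ but not $a$ is disjoint from $E$.
\end{proof}

\subsection*{Critical number}

Replacing $V$ by the span $S$ of $E$ does not change $\chi$. Indeed, a subspace of $V$ disjoint from $E$ can be intersected with $S$, and a subspace of $S$ disjoint from $E$ can be enlarged by a complement of $S$; neither operation increases the codimension.

If $V-E$ is a subspace of codimension $k$, then $M$ is a \emph{Bose--Burton geometry of order $k$}, and $\chi(M)=k$. When $k\ge3$, a complement of $V-E$ contains a Fano plane.

\subsection*{Doublings}

Doubling a matroid $(E_0,V_0)$ repeatedly amounts to taking the preimage of $E_0$ under a linear surjection onto $V_0$. Hence $M$ is obtained from $\AGpp(t-1,2)$ by doublings if and only if
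\begin{equation}\label{shape}
E=(V-H)\cup(a+U)
\end{equation}
for some hyperplane $H$, some subspace $U\subseteq H$ of codimension $t$ in $V$, and some $a\in H-U$. (The surjection is $V\to V/U$.)

\begin{lemma}\label{shapegood}
A matroid of the form \eqref{shape} is $I_3$-free and $F_7$-free, and has critical number at most $2$.
\end{lemma}
\begin{proof}
A plane not contained in $H$ has at least four elements, and any three elements of $a+U$ have their sum as a fourth, so there is no claw. Every plane contains a triangle of $H$, while $a+U$ contains no triangle, so there is no Fano plane. A hyperplane of $H$ containing $U$ but not $a$ is disjoint from $E$.
\end{proof}

\section{Even plane matroids}\label{even}

For a matroid $M=(E,V)$, let $f\colon V\to\bF_2$ be the indicator function of $E$, and put
\[\beta(x,y)=f(x+y)+f(x)+f(y).\]
Note that $f(0)=0$ and $\beta(x,x)=0$. The function $f$ is a \emph{quadratic form} if $\beta$ is bilinear. In that case, expanding along a basis $e_1,\dots,e_n$ gives
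\begin{equation}\label{poly}
f\Big(\sum_i x_ie_i\Big)=\sum_i f(e_i)x_i^2+\sum_{i<j}\beta(e_i,e_j)x_ix_j.
\end{equation}
Conversely, every homogeneous quadratic polynomial defines a quadratic form.

\begin{lemma}\label{quadratic}
The following are equivalent:
\begin{enumerate}[(1)]
\item $M\in\cE_3$;
\item $\beta(a,\cdot)$ is linear for every $a$ in some spanning subset of $V$;
\item $f$ is a quadratic form.
\end{enumerate}
\end{lemma}
\begin{proof}
The quantity $\sigma(a,x,y)=\beta(a,x+y)+\beta(a,x)+\beta(a,y)$ is the sum of $f(\lambda a+\mu x+\nu y)$ over all $\lambda,\mu,\nu\in\bF_2$, so it is symmetric in $a,x,y$. If these vectors are dependent, the terms cancel in pairs. Otherwise $\sigma(a,x,y)$ is the parity of the number of elements in the plane they span. Thus (1) implies (2).

If (2) holds, then the symmetry of $\sigma$ gives $\beta(x,y+a)=\beta(x,y)+\beta(x,a)$ for all $x,y$ and all $a$ in a spanning set. Hence each $\beta(x,\cdot)$ is linear, which is (3).

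If (3) holds, apply \eqref{poly} to a subspace of dimension at least $3$. Each monomial omits a variable, so it sums to zero over the subspace. This gives (1).
\end{proof}

\subsection*{Critical number}

Let $M^+$ be the matroid on $V\times\bF_2\times\bF_2$ with indicator function
\[f^+(x,s,t)=f(x)+st.\]
If $M\in\cE_3$, then $M^+\in\cE_3$. If $N$ is an induced restriction of $M$, then $N^+$ is an induced restriction of $M^+$. The next lemma plays the part of \cite[Lemma 4.4]{bkknp}.

\begin{lemma}\label{plus}
Every matroid $M$ satisfies $\chi(M^+)=\chi(M)+1$.
\end{lemma}
\begin{proof}
If $f$ vanishes on a subspace $U$, then $f^+$ vanishes on $U\times\bF_2\times\{0\}$. Hence $\chi(M^+)\le\chi(M)+1$.

Conversely, let $f^+$ vanish on a subspace $U'$. Since $f^+(0,1,1)=1$, we may assume by symmetry that $(0,1,0)\notin U'$. The vectors of $U'$ with $t=0$ then project injectively into $V$. Their image is a subspace of dimension at least $\dim(U')-1$ on which $f$ vanishes, so $\chi(M)\le\chi(M^+)-1$.
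\end{proof}

\begin{lemma}\label{split}
If $M\in\cE_3$ and $\chi(M)\ge3$, then $M\cong M_0^+$ for some $M_0\in\cE_3$.
\end{lemma}
\begin{proof}
Since $M$ is $F_7$-free and $\chi(M)\ge 3$, the set $V-E$ is not a subspace. Choose $e,e'\notin E$ with $e+e'\in E$, so that $\beta(e,e')=1$. The linear map $x\mapsto(\beta(e,x),\beta(e',x))$ takes the span of $e,e'$ bijectively onto $\bF_2^2$, so its kernel $V_0$ is a complement of that span. For $x\in V_0$ we have $f(x+se+te')=f(x)+st$. Take $M_0=M|V_0$.
\end{proof}

The same choice of $e,e'$ gives the recursive description of $\cE_3$ in \cite[Theorem 4.3]{bkknp}. We do not need it, but it is part of the final statement of the structure theorem there. A \emph{semidoubling} of $M$ is a matroid on $V\times\bF_2$ with indicator function $f(x)+t\ell(x)$, where $\ell$ is a nonzero linear functional on $V$.

\begin{corollary}\label{semi}
A matroid with at least one element is in $\cE_3$ if and only if it is obtained from a Bose--Burton geometry of order $1$ or $2$ by zero or more semidoublings.
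\end{corollary}
\begin{proof}
In suitable coordinates these geometries are given by the quadratic forms $x_1^2$ and $x_1^2+x_1x_2+x_2^2$, and a semidoubling of a quadratic form is a quadratic form.

Conversely, let $M\in\cE_3$ have an element. If $V-E$ is a subspace, its codimension is $1$ or $2$. Otherwise choose $e,e'\notin E$ with $e+e'\in E$, and a hyperplane $H$ containing $e+e'$ but not $e$. For $x\in H$ we have $f(x+te)=f(x)+t\beta(e,x)$, and $\beta(e,e+e')=1$. So $M$ is a semidoubling of $M|H$, which has the element $e+e'$, and induction applies.
\end{proof}

\subsection*{Universality}

\begin{theorem}\label{universal}
If $M,N\in\cE_3$ and $\chi(M)\ge\dim(N)+2$, then $M$ has an induced restriction isomorphic to $N$.
\end{theorem}
\begin{proof}
Let $d=\dim(N)$. Applying Lemmas~\ref{split} and~\ref{plus} a total of $d$ times, we find an induced restriction of $M$ isomorphic to the matroid on $\bF_2^d\times\bF_2^d$ with indicator function $(x,y)\mapsto x\cdot y$. By \eqref{poly}, the indicator function of $N$ has the form $x\mapsto x\cdot Cx$ for some $d\times d$ matrix $C$. The subspace $\{(x,Cx)\colon x\in\bF_2^d\}$ therefore induces a copy of $N$.
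\end{proof}

In particular, $\chi$ is bounded on every proper subclass of $\cE_3$ that is closed under isomorphism and induced restrictions, as in \cite[Theorem 1.7]{bkknp}.

\section{The main results}

We now prove Theorems~\ref{structure}, \ref{bound} and~\ref{kfive}. The first two lemmas correspond to the two outcomes of Theorem~\ref{structure}.

\begin{lemma}\label{nofive}
Let $M=(E,V)$ be full-rank, $I_3$-free and $F_7$-free. If no plane contains exactly five elements, then $M\in\cE_3$.
\end{lemma}
\begin{proof}
Fix $a\in E$. For $x\notin\{0,a\}$ let $m(x)=|\{x,x+a\}\cap E|$, and let
\[K=\{0,a\}\cup\{x\colon m(x)=1\}.\]
Then $\beta(a,\cdot)$ is the indicator function of $V-K$, and $K+a=K$.

We claim that $x+y\in K$ whenever $m(x)=m(y)>0$. This is clear if $x+y\in\{0,a\}$. Otherwise $a,x,y$ span a plane with $1+m(x)+m(y)+m(x+y)$ elements. These elements span the plane, so their number is not $3$, and by hypothesis it is not $5$ or $7$. It is therefore even, so $m(x+y)=1$, as claimed.

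The case $m(x)=m(y)=1$ shows that $K$ is a subspace. The case $m(x)=m(y)=2$ shows that $E-K$ lies in a single coset of $K$. Since $E$ spans $V$, the codimension of $K$ is at most $1$, and so $\beta(a,\cdot)$ is linear. This holds for every $a$ in the spanning set $E$, and Lemma~\ref{quadratic} gives $M\in\cE_3$.
\end{proof}

\begin{lemma}\label{five}
Let $M=(E,V)$ be full-rank, $I_3$-free and $F_7$-free. If some plane $P$ contains exactly five elements, then $E$ has the form \eqref{shape}, with $U$ of codimension at least $3$.
\end{lemma}
\begin{proof}
Let $u,v$ be the two nonzero vectors in $P-E$, let $a=u+v$, and let $W=\{0,u,v,a\}$. Thus $W\cap E=\{a\}$. Call a coset of $W$ \emph{full} if it is contained in $E$, and \emph{empty} if it is disjoint from $E$. The coset $P-W$ is full.

\begin{claim}\label{cosets}
If $X$ and $Y$ are cosets of $W$ and $X+Y$ is full, then either exactly one of $X,Y$ is full, or both are empty.
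\end{claim}
\begin{proof}[Subproof:]
Each coset consists of two pairs of the form $\{x,x+a\}$. By (F), it is impossible for $E$ to contain both a pair in $X$ and a pair in $Y$. So we may assume that each of the two pairs in $Y$ has a member outside $E$; in particular, $Y$ is not full. These two members differ by $u$ or $v$, so by symmetry we may write them as $y$ and $y+u$.

We show that $X$ is full or empty. If $x\in X\cap E$, then $x$, $x+y$ and $x+y+u$ lie in $E$, while their pairwise sums $y$, $y+u$ and $u$ do not. Hence $x+u\in E$ by (C). So if $X$ is neither full nor empty, then $X\cap E=\{x,x+u\}$ for some $x$. But then (C), applied to $x$, $x+u$ and $a$, gives $v\in E$, a contradiction.

If $X$ is full, we are done. If $X$ is empty, then it too contains two vectors outside $E$ that differ by $u$. The previous paragraph, with $X$ and $Y$ exchanged, shows that $Y$ is full or empty, and hence empty.
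\end{proof}

Let $A$ be the union of the full cosets, and let $B=E-A$. Then $A\ne\varnothing$ and $a\in B$. The coset of an element of $B$ is neither full nor empty, so \ref{cosets} gives
\begin{equation}\label{sums}
(A+A)\cap A=\varnothing\qquad\text{and}\qquad A+B\subseteq A.
\end{equation}

\begin{claim}\label{triple}
If $x,y,z\in A$, then $x+y+z\in A$.
\end{claim}
\begin{proof}[Subproof:]
If $x+y\in E$, then \eqref{sums} gives first $x+y\in B$ and then $x+y+z\in A$. We may therefore assume that none of the three pairwise sums is in $E$, so $x+y+z\in E$ by (C). If $x+y+z$ were in $B$, then adding $z$ would give $x+y\in A$, which is false.
\end{proof}

By \ref{triple}, the set $A$ is a coset of the subspace $H=A+A$, and \eqref{sums} gives $A\ne H$ and $B\subseteq H$. The subspace $H\cup A$ contains $E$, so it equals $V$. Thus $H$ is a hyperplane and $E=(V-H)\cup B$.

A triangle in $B$ would span a Fano plane together with any vector of $A$. So Lemma~\ref{affine}, applied to $M|H$, shows that $B=a+U$ for a subspace $U$ of $H$ with $a\notin U$. Finally, $W\subseteq H$ because $W$ is disjoint from $A$, and $W\cap U=\{0\}$ because $a+W=W$ meets $E$ only in $a$. Hence $U$ has codimension at least $2$ in $H$, and at least $3$ in $V$.
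\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Both $I_3$ and $F_7$ have an odd number of elements, so matroids in $\cE_3$ contain neither. Lemma~\ref{shapegood} gives the same conclusion for the second outcome. Conversely, a full-rank matroid that is $I_3$-free and $F_7$-free satisfies the first outcome by Lemma~\ref{nofive} if no plane has exactly five elements, and the second by Lemma~\ref{five} otherwise.
\end{proof}

For the remaining proofs, let $T=(\bF_2^2-\{0\},\bF_2^2)$. Then $T\in\cE_3$ and $\chi(T)=2$.

\begin{proof}[Proof of Theorem~\ref{bound}]
Every matroid contains the zero-dimensional matroid, so $\dim(N)\ge1$. By restricting to the span of its elements, we may assume that $M$ is full-rank. If $M\in\cE_3$, then the bound is Theorem~\ref{universal}. Otherwise Theorem~\ref{structure} and Lemma~\ref{shapegood} give $\chi(M)\le2\le\dim(N)+1$.

For equality, let $N$ be the $d$-dimensional matroid with no elements, and obtain $M$ from $T$ by applying the operation $M\mapsto M^+$ a total of $d-1$ times. Then $M\in\cE_3$ and $\dim(M)=2d$, while $\chi(M)=d+1$ by Lemma~\ref{plus}. Every subspace containing no element thus has dimension at most $d-1$, so $M$ is $N$-free.
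\end{proof}

\begin{proof}[Proof of Theorem~\ref{kfive}]
Let $M$ be $I_3$-free and $F_7$-free with $\chi(M)\ge3$. As before, we may assume that $M$ is full-rank, and then $M\in\cE_3$. By Lemmas~\ref{split} and~\ref{plus} we have $M\cong M_0^+$, where $M_0\in\cE_3$ and $\chi(M_0)\ge2$. By Lemma~\ref{affine}, the matroid $M_0$ has $T$ as an induced restriction, so $M$ has $T^+$ as an induced restriction.

The nonzero vectors missing from $T^+$ are $(0,1,0)$, $(0,0,1)$ and the three vectors $(x,1,1)$ with $x\ne0$. Those missing from $K_5$ are the five vectors of weight at least $3$. Each of these two sets consists of a basis together with its sum, so $T^+\cong K_5$.
\end{proof}

\end{document}
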